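# Bistable fronts with gradient-dependent diffusion: a proof with one subsolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Hilhorst, Petzeltová and Takáč proved that, under hyperbolic scaling, solutions of a bistable equation with diffusion of $p$-Laplace type develop a front that moves with the travelling-wave speed. We give a short, self-contained proof. Subtracting a linear function from the flux of the travelling wave leads to one subsolution, which both creates the front and moves it. No gradient estimates are used. The proof works for every increasing homeomorphism as flux law and for merely continuous reaction terms.

## 1. Introduction

### The theorem

Let $N\ge1$ and consider

$$\partial_tu_\varepsilon=\operatorname{div}A(\varepsilon\nabla u_\varepsilon)+\varepsilon^{-1}f(u_\varepsilon)\qquad\text{in }\mathbb R^N\times(0,\infty),\tag{1}$$

where $A(P)=a(|P|)P/|P|$ and $A(0)=0$. The $p$-Laplacian corresponds to $a(z)=z^{p-1}$. The substitution $u(x,t)=u_\varepsilon(\varepsilon x,\varepsilon t)$ turns (1) into

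$$u_t=\operatorname{div}A(\nabla u)+f(u).\tag{2}$$

We assume:

- **(A)** $a$ is an increasing homeomorphism of $[0,\infty)$.
- **(F1)** $f\in C([-1,1])$, $f(\pm1)=0$, and for some $\mu\in(-1,1)$ we have $f<0$ on $(-1,\mu)$ and $f>0$ on $(\mu,1)$.
- **(F2)** $\int_{-1}^1f>0$.

We extend $f$ by zero outside $[-1,1]$.

A *weak solution* of (2) is a continuous function $u:\mathbb R^N\times[0,\infty)\to[-1,1]$ that, for $t>0$, has locally bounded spatial gradient and satisfies (2) in distributions. A *solution* is a locally uniform limit on $\mathbb R^N\times[0,\infty)$ of weak solutions $u_n$ for flux laws $a_n$, where each $a_n$ satisfies (A) and $a_n\to a$ locally uniformly. Taking $a_n=a$ shows that every weak solution is a solution. Solutions of (1) are defined by rescaling.

A *travelling wave* is a pair $(c,q)$ with $c\in\mathbb R$ and $q,A(q')\in C^1(\mathbb R)$ such that

$$(A(q'))'+cq'+f(q)=0,\qquad q'\le0,\qquad q(-\infty)=1,\quad q(0)=\mu,\quad q(+\infty)=-1.$$

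Given solutions $(u_\varepsilon)_{\varepsilon>0}$ of (1), define two disjoint open sets:

$$\begin{aligned}
G_+&=\{x:\ \liminf_{\varepsilon\to0}\,\inf_Uu_\varepsilon(\cdot,0)>\mu\ \text{ for some neighbourhood }U\text{ of }x\},\\
G_-&=\{x:\ \limsup_{\varepsilon\to0}\,\sup_Uu_\varepsilon(\cdot,0)<\mu\ \text{ for some neighbourhood }U\text{ of }x\}.
\end{aligned}$$

**Theorem 1.** *Assume (A), (F1) and (F2). There is exactly one travelling wave $(c,q)$, and $c>0$. For every family $(u_\varepsilon)$ of solutions of (1), as $\varepsilon\to0$:*

*(a) $u_\varepsilon\to1$ locally uniformly in $\{t>0,\ \operatorname{dist}(x,G_+)<ct\}$;*

*(b) $u_\varepsilon\to-1$ locally uniformly in $\{t>0,\ \operatorname{dist}(x,\mathbb R^N\setminus G_-)>ct\}$.*

Suppose that $\mathbb R^N$ is the union of $G_-$, $G_+$ and the interface $\Gamma=\overline{G_-}\cap\overline{G_+}$. Then the two regions are $\{d<ct\}$ and $\{d>ct\}$, where $d$ is the signed distance to $\Gamma$. This gives the main theorem of Feireisl, Hilhorst, Petzeltová and Takáč [8, Theorem 2.6]. Section 6 checks the deduction. It also records three points at which the wording in [8] must be corrected for that statement to be true.

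### Previous results

For linear diffusion the result goes back to Aronson and Weinberger [1], Fife and McLeod [9], Barles, Bronsard and Souganidis [3], and Chen [4]. Feireisl [7] treated diffusion of porous-medium type, and Zhao and Yi [11] the $p$-Laplacian with $p>2$.

The paper [8] includes the singular range $1<p<2$. It assumes that $f$ is Lipschitz, that $0<\Lambda_1\le za'(z)/a(z)\le\Lambda_2$, and that $a'$ has a scale-invariant modulus of continuity. It treats *admissible* solutions, which are limits of classical solutions of regularised problems. After constructing the wave, its proof uses:

1. Lieberman's gradient estimates, uniformly in the regularisation;
2. continuous dependence of the wave and its speed on $a$ and $f$;
3. a weighted $L^1$ estimate comparing planar solutions with spatially constant ones;
4. a second such estimate comparing radial solutions with planar ones;
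5. an iteration over time intervals, followed by a concluding argument from [7].

Later, Audrito [2] and Du, Gárriz and Quirós [5] obtained spreading speeds for $u_t=\Delta_pu^m+f(u)$ with $f\in C^1$, and [5] gives much finer asymptotics. They assume $m(p-1)\ge1$ and $m(p-1)>1$ respectively, which excludes the singular $p$-Laplacian. To my knowledge, the proof in [8] has remained the only proof of its theorem.

### What is new

We replace items 1–5 by one subsolution and one application of an elementary comparison lemma. Uniqueness of the speed follows from the convergence statement.

The main observation is the following. Write the flux $a(|q'|)$ of the wave as a function $v(s)$ of the level $s=q$, and put $b=a^{-1}$. Then $v'+f/b(v)=c$. The *tilted* flux

$$\tilde v(s)=v(s)-\eta(s-\mu),\qquad\eta>0,$$

is smaller than $v$ where $f>0$ and larger where $f<0$. Hence $\tilde v'+f/b(\tilde v)\ge c-\eta$ wherever $\tilde v>0$. This uses only the monotonicity of $b$.

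The tilt leads to a profile of finite width that is a subsolution with a uniform margin. The margin absorbs the curvature term $(N-1)a(|\nabla u|)/|x|$. For $p<2$ this term is not $O(|\nabla u|)$, so a small change of speed alone would not absorb it.

As a by-product, Theorem 1 needs no differentiability or growth conditions on $a$, no Lipschitz condition on $f$, and no admissibility.

The following ideas are borrowed. The shooting argument in Section 2 is a shortened form of that in [8], which follows [6]. Flat-topped radial subsolutions built in the phase plane come from [1]. Lowering a profile by a time-dependent amount, and paying with a shift, comes from [9]. For linear diffusion, the expression $v'+f/v$ underlies the minimax principle of Hadeler and Rothe [10]. No result from these papers is used in the proof.

## 2. Existence of the wave

Put

$$b=a^{-1},\qquad\Psi(v)=\int_0^vb,\qquad H=b\circ\Psi^{-1}\ \text{ on }[0,\infty),\qquad H=0\ \text{ on }(-\infty,0).$$

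Then $H$ is continuous and nondecreasing, and $(\Psi^{-1})'=1/H$ on $(0,\infty)$.

Let $y$ be a positive $C^1$ function on an open interval. A *profile of $y$* is the inverse function $W$ of an antiderivative of $-1/H(y)$. By the chain rule, $W$ and its flux $V=a(|W'|)$ satisfy

$$W'=-H(y(W)),\qquad V=\Psi^{-1}(y(W)),\qquad V'=-y'(W).\tag{3}$$

**Lemma 2.** *For each $c\ge0$ the problem*

$$y'=cH(y)-f\ \text{ on }[-1,1],\qquad y(1)=0\tag{4}$$

*has a unique solution $y_c$. For some $c>0$ we have $y_c(-1)=0$ and $y_c>0$ on $(-1,1)$.*

*Proof.* Solve backwards from $s=1$. Every solution satisfies $y(s)\le\int_s^1f\le I:=\int_\mu^1f$. So $y'$ is bounded, and Peano's theorem gives a solution on all of $[-1,1]$.

Let $y,\bar y$ be solutions for $c,\bar c\ge0$. Since $H$ is nondecreasing, $|y-\bar y|'\ge-H(I)|c-\bar c|$ almost everywhere. Hence $|y-\bar y|\le2H(I)|c-\bar c|$, so $y_c$ is unique and continuous in $c$.

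We have $y_c>0$ on $(\mu,1)$. Indeed, if $y_c(s)\le0$ there, then $y_c'(s)<0$. So $y_c$ has a negative minimum in $(s,1)$, at which $0=y_c'=-f<0$, a contradiction.

On $(-1,\mu)$ we have $y_c'\ge-f>0$. Thus $y_c(-1)\ge0$ implies $y_c>0$ on $(-1,1)$. In that case $v=\Psi^{-1}(y_c)$ satisfies $v'=c-f/b(v)\ge c$ on $(-1,\mu)$, so

$$c(1+\mu)\le v(\mu)\le\Psi^{-1}(I).$$

Consequently $y_c(-1)<0$ for large $c$. Since $y_0(-1)=\int_{-1}^1f>0$, some $c>0$ has $y_c(-1)=0$. ∎

Fix this $c$. Let $q$ be the profile of $y_c$ with $q(0)=\mu$. If $q$ reaches $\pm1$ at a finite point, extend it by that constant. By (3) and (4), $q'$, $V$ and $V'$ tend to zero at such a point, and $V'=f(q)+cq'$ on $\mathbb R$. Since $A(q')=-V$, the pair $(c,q)$ is a travelling wave.

The function $v=\Psi^{-1}(y_c)$ belongs to $C([-1,1])\cap C^1((-1,1))$ and satisfies

$$v(\pm1)=0,\qquad v>0\quad\text{and}\quad v'+\frac{f}{b(v)}=c\quad\text{on }(-1,1).\tag{5}$$

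## 3. Comparison

**Lemma 3.** *Let $u$ be a solution of (2) and let $\sigma,\tau>0$. Let $w$ be Lipschitz on $\mathbb R^N\times[0,\tau]$, with $w\le-1$ for $x$ outside some ball $B$, and with $A(\nabla w(\cdot,t))\in W^{1,1}_{\rm loc}$ for every $t$. Suppose that*

$$w_t-\operatorname{div}A(\nabla w)-f(w)\le-\sigma\qquad\text{a.e. in }\{w>-1\}.\tag{6}$$

*If $w\le u$ at $t=0$, then $w\le u$ for $0\le t\le\tau$.*

*Proof.* Let $u_n,a_n$ be as in the definition of a solution, with associated vector fields $A_n$. The function $z=(w-u_n)^+$ vanishes wherever $w\le-1$. Since $f$ is bounded and uniformly continuous, there is $L$ such that $f(r)-f(s)\le\sigma+L|r-s|$ for all $r,s$.

Subtract the equation for $u_n$ from (6) and test with $z$. In distributions on $(0,\tau)$ this gives

$$\frac12\frac d{dt}\int z^2\le L\int z^2-\int_{\{z>0\}}\big(A(\nabla w)-A_n(\nabla u_n)\big)\cdot(\nabla w-\nabla u_n).$$

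To justify the test, first mollify the equation for $u_n$ in $x$. The mollified function $u_n^h$ is at least $-1$ and is locally Lipschitz in $(x,t)$ for $t>0$, so we may multiply by $(w-u_n^h)^+$. On compact time intervals in $(0,\tau)$, these multipliers converge uniformly, their gradients converge weakly-$*$ in $L^\infty$, and the mollified fluxes converge in $L^1_{\rm loc}$. The inequality follows in the limit.

Let $M=\|\nabla w\|_\infty+1$, and take $n$ so large that $a_n(M)\ge a(M-1)$. Put $e_n=M\max_{[0,M]}|a-a_n|$, so that $e_n\to0$. For $|P|\le M-1$ and any $Q$,

$$\big(A(P)-A_n(Q)\big)\cdot(P-Q)\ge\big(a(|P|)-a_n(|Q|)\big)\big(|P|-|Q|\big)\ge-e_n.$$

The first inequality is Cauchy–Schwarz. The second follows from the monotonicity of $a$ if $|Q|\le M$; if $|Q|>M$, both factors are nonpositive.

Gronwall's inequality now gives

$$\int z(\cdot,t)^2\le e^{2L\tau}\Big(\int z(\cdot,0)^2+2\tau|B|e_n\Big).$$

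The right side tends to zero as $n\to\infty$, so $(w-u)^+=0$. ∎

## 4. The subsolution

This section uses only (A), (F1) and (5). In particular, **the sign of $c$ plays no role**. Fix levels $\mu<\lambda\le\nu<1$ and a speed $\gamma<c$.

**Lemma 4.** *There are $\theta\in(\nu,1)$, constants $\sigma,K>0$, and $y\in C([-1,\theta])\cap C^1((-1,\theta])$ such that*

$$y>0\text{ on }[-1,\theta),\qquad y(\theta)=0,\qquad\ell:=\int_{-1}^\theta\frac{ds}{H(y(s))}<\infty,\qquad f\ge3\sigma\text{ on }[\lambda,\theta],$$

*and, for $-1<s<\theta$ and $0\le m\le\theta-\lambda$,*

$$y'(s)+f(s)\ge\gamma H(y(s))+3\sigma,\tag{7}$$

$$y'(s)+f(s-m)\ge(\gamma-K)H(y(s))+3\sigma.\tag{8}$$

*Proof.* **Tilt.** Choose $\eta\in(0,c-\gamma)$ so small that $\tilde v(s)=v(s)-\eta(s-\mu)$ is positive on $[\mu,\nu]$. It is automatically positive on $[-1,\mu]$. Since $\tilde v(1)<0$, it has a first zero $\theta\in(\nu,1)$.

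The functions $f$ and $v-\tilde v$ have the same sign. Hence $f/b(\tilde v)\ge f/b(v)$ on $(-1,\theta)$, and (5) gives $\tilde v'+f/b(\tilde v)\ge c-\eta$. Put $Y=\Psi(\tilde v)$ and multiply by $b(\tilde v)=H(Y)$:

$$Y'+f\ge(c-\eta)H(Y)\qquad\text{on }(-1,\theta).\tag{9}$$

Since $\tilde v$ is $C^1$ near $\theta$, we have $Y(\theta)=Y'(\theta)=0$.

**Margin.** Let $f_0=\min_{[\lambda,\theta]}f>0$. As $s\uparrow\theta$, uniformly in $m\in[0,\theta-\lambda]$,

$$Y'(s)+f(s-m)-\gamma H(Y(s))\longrightarrow f(\theta-m)\ge f_0.$$

So the left side is at least $f_0/2$ on some interval $[\theta',\theta]$ with $-1<\theta'<\theta$. On $[-1,\theta']$ we have $H(Y)\ge h$ for some $h>0$. Set

$$4\sigma=\min\{f_0/2,\ (c-\eta-\gamma)h\},\qquad K=2\|f\|_\infty/h.$$

Then $Y$ satisfies (7) and (8) with $4\sigma$ in place of $3\sigma$. On $[\theta',\theta]$ this holds by the choice of $\theta'$. On $(-1,\theta']$ it follows from (9) and from $f(s)-f(s-m)\le KH(Y(s))$.

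**Finite width.** Put $y(s)=Y(s)+k(\theta-s)$ with $k>0$. Then $y'=Y'-k$, and $H(y)\to H(Y)$ uniformly as $k\to0$. So (7) and (8) hold for small $k$. Finally,

$$\ell\le\int_{-1}^\theta\frac{ds}{H(k(\theta-s))}=\frac{\Psi^{-1}(k(\theta+1))}{k}<\infty.\qquad∎$$

**Proposition 5.** *There is $C=C(N,a,f,\lambda,\nu,\gamma)$ with the following property. Let $u_\varepsilon$ be a solution of (1) with $u_\varepsilon(\cdot,0)\ge\lambda$ on a ball $B(x_0,R)$, where $R\ge C\varepsilon$. Then*

$$u_\varepsilon(x,t)>\nu\qquad\text{whenever}\quad t\ge C\varepsilon\quad\text{and}\quad|x-x_0|\le R+\gamma t-C\varepsilon.$$

*Proof.* By scaling and translation, take $\varepsilon=1$ and $x_0=0$, and write $u$ for the solution.

Let $W$ be the profile of the function $y$ from Lemma 4 with $W(0)=\theta$ and $W(\ell)=-1$. Extend it to a $C^1$ function on $\mathbb R$ that equals $\theta$ on $(-\infty,0]$ and is affine on $[\ell,\infty)$. Its flux $V=a(|W'|)$ is continuous, zero on $(-\infty,0]$, and constant on $[\ell,\infty)$. On $(0,\ell)$, the derivative $V'=-y'(W)$ is continuous and, by (7), bounded above. Hence $V$ is bounded and absolutely continuous.

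Set

$$T=\frac{\theta-\lambda}{\sigma},\qquad\rho_0=1+\frac{(N-1)\max V}{\sigma},\qquad C=T+KT+\ell+\rho_0,$$

and define

$$w(x,t)=W\big(|x|-\rho(t)\big)-m(t),$$

where

$$m(t)=\sigma(T-t)^+,\qquad\rho(t)=R-\ell+\gamma t-K\min\{t,T\}.$$

Until time $T$, the plateau of $w$ rises from $\lambda$ to $\theta$ while its edge moves with speed $\gamma-K$. Afterwards the edge moves with speed $\gamma$.

Fix $\tau\ge C$ and $x_*$ with $|x_*|\le R+\gamma\tau-C$. The affine function $R+\gamma t-C$ is nonnegative at $t=0$ and at $t=\tau$. Therefore

$$\rho(t)\ge(R+\gamma t-C)+\rho_0\ge\rho_0\qquad\text{on }[0,\tau].\tag{10}$$

We check the hypotheses of Lemma 3. Write $r=|x|-\rho(t)$. The function $w$ is Lipschitz, and $w\le-1$ where $r\ge\ell$. The field $A(\nabla w)=-V(r)\,x/|x|$ vanishes near $x=0$ and lies in $W^{1,1}_{\rm loc}$. At $t=0$ we have $w\le\lambda$ everywhere and $w\le-1$ for $|x|\ge R$, so $w\le u$. It remains to prove (6).

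Where $r<0$, we have $\nabla w=0$ and $w\in[\lambda,\theta]$. So the left side of (6) is at most $\sigma-3\sigma$.

Where $0<r<\ell$, put $s=W(r)$. By (3),

$$w_t-\operatorname{div}A(\nabla w)-f(w)=\Big[\rho'H(y(s))-y'(s)-f(s-m)\Big]-m'+\frac{N-1}{|x|}V(r).$$

The bracket is at most $-3\sigma$, by (8) for $t<T$ and by (7) for $t>T$. We have $-m'\le\sigma$, and the last term is at most $\sigma$ because $|x|\ge\rho_0$. This proves (6).

Finally, $|x_*|\le\rho(\tau)$ by (10), and $m(\tau)=0$. Lemma 3 gives $u(x_*,\tau)\ge w(x_*,\tau)=\theta>\nu$. ∎

## 5. Proof of Theorem 1

Let $(c,q)$ be the wave constructed in Section 2.

**Part (a).** Let $t_0>0$ and $\operatorname{dist}(x_0,G_+)<ct_0$. Choose $x_1\in G_+$ and $\gamma<c$ with $|x_0-x_1|<\gamma t_0$. There are $R>0$ and $\lambda\in(\mu,1)$ such that $u_\varepsilon(\cdot,0)\ge\lambda$ on $B(x_1,R)$ for all small $\varepsilon$.

For any $\nu\in[\lambda,1)$ and all small $\varepsilon$, Proposition 5 gives $\nu<u_\varepsilon\le1$ on

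$$\{t>t_0/2,\ |x-x_1|<\gamma t\}.$$

This is a neighbourhood of $(x_0,t_0)$ that does not depend on $\nu$, which proves (a).

**Part (b).** Since $A$ is odd, $-u_\varepsilon$ solves (1) with reaction term $\hat f(s)=-f(-s)$. This term satisfies (F1) with $-\mu$ in place of $\mu$. The function $\hat v(s)=v(-s)$ satisfies (5) with $\hat f$ and $-c$ in place of $f$ and $c$. So Proposition 5 applies to $-u_\varepsilon$ with every speed $-\gamma<-c$.

Let $t_0>0$ and $\operatorname{dist}(x_0,\mathbb R^N\setminus G_-)>ct_0$. Choose $\gamma>c$ and $R>R'>\gamma t_0$ with $\overline{B(x_0,R)}\subset G_-$. By compactness there is $\lambda\in(-\mu,1)$ such that $-u_\varepsilon(\cdot,0)\ge\lambda$ on this ball for all small $\varepsilon$.

For any $\nu\in[\lambda,1)$ and all small $\varepsilon$, Proposition 5 gives $-1\le u_\varepsilon<-\nu$ on

$$\{t>t_0/2,\ |x-x_0|<R'-\gamma t\}.$$

This is again a fixed neighbourhood of $(x_0,t_0)$, which proves (b).

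**Uniqueness of the speed.** Let $(\bar c,\bar q)$ be any travelling wave. For $N=1$, the functions $u_\varepsilon(x,t)=\bar q((x-\bar ct)/\varepsilon)$ are weak solutions of (1), with $G_+=(-\infty,0)$ and $G_-=(0,\infty)$. They satisfy $u_\varepsilon(\bar c,1)=\mu$. So (a) excludes $\bar c<c$, and (b) excludes $\bar c>c$.

**Uniqueness of the profile.** The flux $V=a(|\bar q'|)\ge0$ satisfies $V'=f(\bar q)-cb(V)$. Suppose that $V(x_0)=0$ and $|\bar q(x_0)|<1$. Then $V'(x_0)=0$, so $\bar q(x_0)=\mu$. On $[x_0,\infty)$ we then have $V'\le0$, hence $V=0$. This contradicts $\bar q(+\infty)=-1$.

Thus $\bar q'<0$ wherever $|\bar q|<1$. The formula $y(\bar q)=\Psi(V)$ therefore defines a positive solution of $y'=cH(y)-f$ on $(-1,1)$, with profile $\bar q$. Since $y'$ is bounded below, $y(1-)$ exists in $[0,\infty]$. This limit is zero, because the $C^1$ function $\bar q\le1$ cannot approach $1$ with slope bounded away from zero. Lemma 2 gives $y=y_c$, and so $\bar q=q$. ∎

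## 6. Deduction of the theorem of [8]

**Hypotheses.** In [8], $A=\partial\Phi$ with $\Phi(P)=\varphi(|P|)$, so $a=\varphi'$. It is assumed there that $a$ is continuous, that $a(0)=0$, and that $a(z)>0$ and $za'(z)\ge\Lambda_1a(z)$ for $z>0$. Hence $a$ is strictly increasing and $a(z)\ge a(1)z^{\Lambda_1}$ for $z\ge1$, which gives (A). Conditions (F1) and (F2) are among the hypotheses of [8].

**Solutions.** An admissible solution [8, Definition 2.5] is by definition a locally uniform limit of classical solutions of regularised problems. Their flux laws satisfy the conditions just listed and converge locally uniformly to $a$. These classical solutions take values in $[-1,1]$, as their initial data do, by the classical maximum principle. So admissible solutions are solutions in our sense.

**Regions.** Let $\mathbb R^N=G_-\cup\Gamma\cup G_+$. The signed distance $d(x)$ equals $\operatorname{dist}(x,\Gamma)$ on $G_-\cup\Gamma$ and $-\operatorname{dist}(x,\Gamma)$ on $G_+$. Let $t>0$.

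- If $d(x)<ct$, then $\operatorname{dist}(x,G_+)<ct$, because $\Gamma\subset\overline{G_+}$.
- If $d(x)>ct$, then $x\in G_-$. The ball $B(x,d(x))$ is connected and misses $\Gamma$, so it lies in $G_-$. Hence $\operatorname{dist}(x,\mathbb R^N\setminus G_-)>ct$.

Theorem 1 therefore gives $u_\varepsilon\to1$ on $\{d<ct\}$ and $u_\varepsilon\to-1$ on $\{d>ct\}$, locally uniformly for $t>0$, where $c>0$ is the unique wave speed. This is [8, Theorem 2.6].

**Three points of wording.** We have read the statement in the arXiv version of [8] with three corrections, and it is false without any one of them. For the examples take $N=1$. Fix a smooth nonincreasing $g:\mathbb R\to[-1,1]$ that equals $1$ on $(-\infty,-1]$, equals $-1$ on $[1,\infty)$, and equals $\mu$ only at $0$.

1. *Time must be positive.* Data such as $u_\varepsilon(\cdot,0)=g$ do not converge to $\pm1$ near the interface. The corollaries from which [8] derives its theorem are stated for $t>0$.

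2. *The definition of $G_+$ needs $\liminf$,* where [8] prints $\limsup$. Otherwise take the datum $g$ when $1/\varepsilon$ is an integer, and the solution $u_\varepsilon\equiv-1$ for all other $\varepsilon$. Then $G_+$ would be $(-\infty,0)$, but $u_\varepsilon$ tends to $1$ nowhere.

3. *Every point off $\Gamma$ must lie in $G_-$ or $G_+$.* This is implicit in [8], where the signed distance is defined only through these sets. The displayed hypothesis there, $\overline{G_-}\cup\overline{G_+}=\mathbb R^N$, does not suffice for the convergence to $-1$. To see this, modify $g$ smoothly on $|x-2|<2\sqrt\varepsilon$ so that it equals $1$ on $|x-2|\le\sqrt\varepsilon$. Then $G_+=(-\infty,0)$, $G_-=(0,\infty)\setminus\{2\}$ and $\Gamma=\{0\}$. Proposition 5 with $R=\sqrt\varepsilon$ gives $u_\varepsilon\to1$ on $|x-2|<ct$. For small $t$, this interval contains points of $G_-$ with $d(x)>ct$.

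Theorem 1 needs no covering hypothesis on $G_\pm$, and it applies to the last example as well.
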